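# Cyclic knot surgery is topologically trivial: a cut-and-paste proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Ruberman proved that a knot surgery in the complement of a surface does not change the topological type of the embedding, provided the complement has the same finite cyclic fundamental group before and after. Their proof uses non-simply-connected surgery theory. We instead construct the required s-cobordism directly, by replacing one piece of a product cobordism with a homotopy equivalent piece. No normal invariants, Arf invariants or Wall groups appear. The construction works for any ambient fundamental group, as long as the surgery preserves it and the torus has cyclic image in it.

## 1. Introduction

Let $Z$ be a compact connected smooth 4-manifold. Let $T\subset\operatorname{int}Z$ be a smooth torus with trivial normal bundle and closed tubular neighbourhood $\nu T$. Let $K\subset S^3$ be a knot with exterior $E$, meridian $\mu$ and longitude $\lambda$. Put
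$$Z_0=Z\setminus\operatorname{int}\nu T,\qquad P=S^1\times E,\qquad Z_K=Z_0\cup_\varphi P,$$
where $\varphi\colon\partial\nu T\to\partial P$ is any diffeomorphism taking the class of the meridian of $T$ to that of $\lambda$. This is Fintushel–Stern knot surgery [FS]. If $Z$ is the exterior of a surface $\Sigma$ in a compact 4-manifold $X$, then gluing $\nu\Sigma$ back to $Z_K$ gives a pair $(X_K,\Sigma_K)$.

**Theorem 1** (Kim–Ruberman [KR1, Theorem 1.2]). *If $\pi_1(X\setminus\Sigma)$ and $\pi_1(X_K\setminus\Sigma_K)$ are both isomorphic to $\mathbb Z/d$, then the pairs $(X_K,\Sigma_K)$ and $(X,\Sigma)$ are homeomorphic.*

We prove a more general statement. The gluing map identifies $H_1(P)=H_1(\partial P)/\langle\lambda\rangle$ with $\pi_1(\nu T)=H_1(T)$. By van Kampen's theorem, abelianizing $\pi_1P$ therefore defines a homomorphism
$$\rho\colon\pi_1Z_K\longrightarrow\pi_1Z .$$
It is compatible with the maps from $\pi_1Z_0$. It is onto, because $\pi_1Z_0\to\pi_1Z$ is onto by general position.

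**Theorem 2.** *Suppose that $\rho$ is an isomorphism and that the image $\Gamma$ of $\pi_1T$ in $\pi_1Z$ is finite cyclic. Then $Z$ and $Z_K$ are topologically s-cobordant rel boundary.*

*Theorem 2 implies Theorem 1.* The map $\rho$ is a surjection between groups of order $d$, so it is an isomorphism, and $\Gamma\subset\mathbb Z/d$ is finite cyclic. The s-cobordism theorem, (F3) below, gives a homeomorphism $Z_K\to Z$ that is the identity on the boundary. Extend it by the identity over $\nu\Sigma$. ∎

### Previous proofs

The only proof of Theorem 1 in full that I know of is the original one. It has four stages:

1. Show that the natural degree one map $Z_K\to Z$ is a homotopy equivalence.
2. Express its normal invariant in $[Z,\partial Z;G/TOP]$ in terms of the Arf invariant of $K$. This uses a form of Sullivan's characteristic variety theorem, proved in an appendix.
3. If the Arf invariant is nonzero, match it by a pinch map, using a formula of Cochran and Habegger [CH].
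4. Surger a normal cobordism to an s-cobordism, using the vanishing of $L_5^h(\mathbb Z[\mathbb Z/d])$ and $L_5^s(\mathbb Z[\mathbb Z/d])$.

Other approaches need extra hypotheses. Kim [K] and Kim–Ruberman [KR2] build explicit smooth s-cobordisms for twisted rim surgeries. They start from a concordance, so $K$ must be ribbon or slice.

There are also general uniqueness theorems for surfaces. Boyer [B] treats $d=1$. Sunukjian [S] treats all $d$, assuming $b_2(X)>|\sigma(X)|+2$ and non-minimal genus. Pencovitch [Pen] treats surfaces with boundary under similar restrictions. For infinite cyclic knot group, Conway and Powell [CP] deduce the triviality of 1-twist rim surgery from a classification theorem.

### What is new

The proof of Theorem 2 replaces all four stages by one cut-and-paste construction, which is the same for every knot and every gluing map. Apart from textbook topology, it uses only two of Freedman's basic theorems on *simply connected* 4-manifolds. It needs no information about the group ring of $\mathbb Z/d$. To my knowledge Theorem 2 itself, in which $\pi_1Z$ is arbitrary, is also new.

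The idea is as follows. The torus $T$ can be compressed in the 5-manifold $Z\times I$, and the trace of the compression has a neighbourhood $U\simeq S^1\vee S^2$. Knot surgery turns $\partial U$ into a closed 4-manifold containing a nonseparating homology sphere. Cutting along this homology sphere and capping off gives $S^2\times S^2$. It follows that the new boundary also bounds a homotopy $S^1\vee S^2$, which we substitute for $U$.

Two ingredients are borrowed. The fibration in Step 1 comes from the work of Zeeman [Z] and Plotnick [Pl] on twist spinning, which is used in [KR1, §3] to compute fundamental groups of examples. Building an h-cobordism by filling in $S^2\times S^2$ so as to kill a prescribed class goes back to Wall [Wl].

## 2. Results used

**(F1)** Every integral homology 3-sphere bounds a compact contractible topological 4-manifold [F], [FQ, 9.3C].

**(F2)** Let $M$ be a closed simply connected topological 4-manifold, and let $x,y$ be a basis of $H_2(M)$ with $x\cdot x=y\cdot y=0$ and $x\cdot y=\pm1$. Then some homeomorphism $M\to S^2\times S^2$ takes $x$ and $y$ to the classes of the two factors [F], [FQ, 10.1].

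**(F3)** A compact 5-dimensional topological s-cobordism rel boundary with good fundamental group is a product rel boundary. Cyclic groups are good [FQ, 7.1A].

As in [KR1], (F3) serves only to pass from the s-cobordism to a homeomorphism.

We also use three classical facts:

- Every diffeomorphism of the 3-torus is isotopic to a linear one [Wd].
- The Whitehead group of a free abelian group is zero [BHS].
- Whitehead torsion satisfies the sum formula. In particular, a map of unions that is a simple homotopy equivalence on both pieces and on their intersection is a simple homotopy equivalence. See [Co, §23], and [Ch] for compact ANRs, which include compact topological manifolds.

## 3. Proof of Theorem 2

Regard $S^1$ as the unit complex numbers, and write $I=[0,1]$.

### Step 1. Fibre $P$ over the circle

Let $n=|\Gamma|$, and let $t\in H_1(P)$ be the class of the circle factor. The map $\rho$ induces an epimorphism $H_1(P)=\mathbb Zt\oplus\mathbb Z\mu\to\Gamma$. Every element of $\mathbb Z/n$ is a unit times a positive divisor of $n$. We can therefore identify $\Gamma$ with $\mathbb Z/n$ so that
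$$t\mapsto e,\qquad \mu\mapsto k,$$
where $e$ is a positive divisor of $n$ and $k$ is an integer. Surjectivity gives $\gcd(e,k)=1$.

Choose a smooth map $m\colon E\to S^1$, with $1$ as a regular value, that restricts on $\partial E=\mu\times\lambda$ to the projection onto $\mu$. Define
$$p\colon P\to S^1,\qquad p(z,x)=z^e\,m(x)^k,\qquad F=p^{-1}(1).$$
Then $\pi_1P\to\Gamma$ is the reduction of $p_*$ modulo $n$. Rotating $z$ carries fibres to fibres, so $p$ is a fibre bundle. Since $\gcd(e,k)=1$, the fibre $F$ is connected and $\partial F$ is a single torus.

**Lemma 3.** *The map $H_1(\partial F)\to H_1(F)$ is onto, and $\lambda\subset\partial F$ bounds in $F$.*

*Proof.* The longitude bounds the surface $\{1\}\times m^{-1}(1)\subset F$.

Since $\rho$ is an isomorphism, $\pi_1Z_0\to\pi_1Z_K$ is onto. So the preimage $\widetilde Z_0$ of $Z_0$ in the universal cover $\widetilde Z_K$ is connected, and hence $H_1(\widetilde Z_K,\widetilde Z_0)=0$. Each component of the preimage of $P$ is a copy of the $n$-fold cover
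$$\widetilde P=\{(w,z,x)\in S^1\times P:\ w^n=p(z,x)\}.$$
By excision, $H_1(\widetilde P,\partial\widetilde P)=0$. The map $(w,z,x)\mapsto(w,(w^{-n/e}z,x))$ identifies $\widetilde P$ with $S^1\times F$. Hence $H_1(F,\partial F)=0$. ∎

### Step 2. Compress $T$ in $Z\times I$

Let $\gamma\subset T$ be a simple closed curve generating the kernel of
$$H_1(T)\cong H_1(P)\xrightarrow{\ p_*\ }\mathbb Z .$$
It is null-homotopic in $Z$. By general position, $\gamma\times\{\frac12\}$ bounds a smooth properly embedded disc in the 5-manifold $\operatorname{int}Z\times(0,\frac12]$, vertical near its boundary. The normal vector field of $\gamma$ in $T$ extends to a nowhere zero normal field on this disc, because $\pi_1(S^2)=0$. Use the field to thicken the disc to a 3-dimensional 2-handle attached to $T\times[\frac12,1]$, and round the corners.

The resulting 3-manifold $G\subset Z\times I$ is a punctured solid torus. Write
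$$G=V\setminus\operatorname{int}B,\qquad V=S^1\times\Delta,\qquad \partial V=T\times\{1\},\qquad S=\partial B.$$
Here $\Delta$ is the unit disc, $\{1\}\times\partial\Delta$ is the curve $\gamma$, and $B$ is a small round ball centred at $(-1,0)$.

The normal plane bundle of $G$ is trivial over $T$. The restriction maps $H^1(G;\mathbb Z/2)\to H^1(T;\mathbb Z/2)$ and $H^2(G;\mathbb Z)\to H^2(T;\mathbb Z)$ are injective. So this bundle is orientable with zero Euler class, and hence trivial.

Thus $G$ has a tubular neighbourhood $U=G\times D^2$ that meets $\partial(Z\times I)$ exactly in $\nu T\times\{1\}$. The rest of its boundary is
$$Y=(G\times S^1)\cup(S\times D^2).$$
Let $W_0$ be the closure of the complement of $U$, so that
$$Z\times I=W_0\cup_YU,\qquad \partial U=\nu T\cup Y .$$

### Step 3. Construct a replacement for $U$

**Proposition 4.** *There is a compact topological 5-manifold $U_K$ with $\partial U_K=P\cup_\varphi Y$, and a homotopy equivalence $f\colon U\to U_K$ that is the identity on $Y$.*

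*Proof.* **(a) A homology sphere.** Step 2 provides coordinates $\partial\nu T=S^1\times\partial\Delta\times S^1$. Isotope $\varphi$ to be linear in these coordinates, which does not change the glued manifolds. Then $p\circ\varphi$ is a homomorphism that kills the last two circles and is onto on $\pi_1$. After reflecting the first circle if necessary, it is the projection to that circle. Therefore
$$Q=P\cup_\varphi(V\times S^1)$$
fibres over $S^1$, with fibre
$$N=F\cup(\{1\}\times\Delta\times S^1).$$

The curves $\gamma$ and $\lambda$ form a basis of $H_1(\partial F)$, so they generate $H_1(N)$ by Lemma 3. The first bounds a copy of $\Delta$, and the second bounds in $F$. Hence $N$ is a homology sphere. By (F1) it bounds a compact contractible 4-manifold $C$.

**(b) Cutting and capping.** The manifold $P\cup Y$ is obtained from $Q$ by replacing $B\times S^1$ with $S\times D^2$. This is surgery on a circle disjoint from $N$. Cut $P\cup Y$ open along $N$, and cap the two copies of $N$ with copies $C_+$ and $C_-$ of $C$. Call the result $M$.

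Thus $M$ is obtained by surgery on a circle in $C_-\cup(N\times I)\cup C_+$, a simply connected closed 4-manifold of Euler characteristic 2. So $M$ is simply connected, $\chi(M)=4$, and $H_2(M)\cong\mathbb Z^2$.

**(c) The intersection form of $M$.** Let $a=(S^1\times\{0\})\cap G$ be the part of the core of $V$ that lies in $G$. It is an arc with endpoints $x_\pm\in S$, and its midpoint $o=(1,0)$ divides it into arcs $a_\pm$. The annulus $a\times S^1$ meets $N$ in the knot $J=\{o\}\times S^1$. Choose the labels so that, in $M$, the annulus $a_\pm\times S^1$ ends on $C_\pm$.

Fix a map $j\colon\{o\}\times D^2\to C$ extending the inclusion of $J$. Define singular spheres
$$R_\pm\colon\partial(a_\pm\times D^2)\to M$$
by the inclusion on $(a_\pm\times S^1)\cup(\{x_\pm\}\times D^2)$, and by the copy of $j$ in $C_\pm$ on $\{o\}\times D^2$. Write $S$ also for $S\times\{0\}\subset M$. The intersection numbers are as follows.

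- $S\cdot S=0$, since $S$ has the neighbourhood $S\times D^2$.
- $S\cdot R_+=\pm1$, since they meet transversely in the single point $(x_+,0)$.
- $R_+\cdot R_-=0$, since they are disjoint.
- $R_+\cdot R_+=0$. To see this, move the core of $V$ to $S^1\times\{y\}$ for a small $y\ne0$. This homotopes $R_+$ to a sphere that meets it only in $C_+$. Up to sign, their intersection number is the linking number in $N$ of $J$ and $J'=\{(1,y)\}\times S^1$. But $J'$ is isotopic in $N\setminus J$ to $\lambda$, which bounds in $F\subset N\setminus J$.

Hence $[S]$ and $[R_+]$ form a basis as in (F2), and $[R_-]$ is a multiple of $[R_+]$. By (F2), we may identify $M$ with $\partial(S^2\times D^3)$ so that $S\to S^2\times D^3$ is a homotopy equivalence and both $R_+$ and $R_-$ are null-homotopic in $S^2\times D^3$.

**(d) Regluing.** Let $U_K$ be obtained from $S^2\times D^3$ by gluing $C_+$ to $C_-$ by the identity of $C$. These are disjoint codimension zero submanifolds of the boundary, so $U_K$ is a manifold. The gluing removes the caps from the boundary and undoes the cut. Hence $\partial U_K=P\cup Y$.

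**(e) The map $f$.** Extend the inclusion $Y\to U_K$ over $\{o\}\times D^2$ by $j$. Extend it over the 3-cells $a_\pm\times D^2$ by null-homotopies of $R_\pm$. Since $G$ deformation retracts onto $S\cup a$, the product $U=G\times D^2$ deformation retracts onto
$$(G\times S^1)\cup\big((S\cup a)\times D^2\big)=Y\cup(a\times D^2).$$
Composing with this retraction gives a map $f\colon U\to U_K$ that is the identity on $Y$.

Let $L=(S\cup a)\times\{1\}\subset Y$. The inclusion $L\to U$ is a homotopy equivalence, and we claim that $L\to U_K$ is one too. Cutting $L$ at $o$ gives a sphere with two arcs attached. By (c), its inclusion in $S^2\times D^3$ is a homotopy equivalence. Its two free ends lie in the contractible sets $C_+$ and $C_-$. By the gluing lemma for homotopy equivalences, the inclusion remains a homotopy equivalence when we identify the two ends in the source and the two copies of $C$ in the target. This proves the claim.

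Since $f$ is the identity on $L$, it is a homotopy equivalence. ∎

### Step 4. The s-cobordism

Put
$$W=W_0\cup_YU_K .$$
This is a cobordism from $Z=Z\times\{0\}$ to $Z_0\cup_\varphi P=Z_K$, and its side boundary is $\partial Z\times I$.

The homotopy equivalence $f$ is simple, because $\pi_1U\cong\mathbb Z$ and $\operatorname{Wh}(\mathbb Z)=0$. By the sum formula,
$$g=\mathrm{id}_{W_0}\cup f\colon Z\times I\longrightarrow W$$
is a simple homotopy equivalence. It is the identity on $Z\times\{0\}$, so the inclusion $Z\to W$ is a simple homotopy equivalence.

The map $g$ is also the identity on $Z_0\times\{1\}$. Hence $\pi_1Z_0\to\pi_1W$ is onto, with the same kernel as $\pi_1Z_0\to\pi_1Z$. The same holds for $\pi_1Z_0\to\pi_1Z_K$, because $\rho$ is an isomorphism. So $\pi_1Z_K\to\pi_1W$ is an isomorphism.

Write $\pi=\pi_1W$. Poincaré–Lefschetz duality, twisted by the orientation character if necessary, gives
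$$H_i(W,Z_K;\mathbb Z\pi)\cong H^{5-i}(W,Z;\mathbb Z\pi)=0\qquad\text{for all }i.$$
By Whitehead's theorem, $Z_K\to W$ is a homotopy equivalence. Thus $W$ is an h-cobordism rel boundary with $\tau(W,Z)=0$, that is, an s-cobordism. This proves Theorem 2, and hence Theorem 1. ∎

## 4. Two supplements

Neither of the following is needed for Theorem 1.

**Infinite cyclic image.** *Theorem 2 also holds when $\Gamma\cong\mathbb Z$.*

Identify $\Gamma$ with $\mathbb Z$ so that $t\mapsto e\ge0$ and $\mu\mapsto k$. If $e>0$, the only change is that $\widetilde P\cong\mathbb R\times F$ in Lemma 3.

If $e=0$, then $\widetilde P=S^1\times\widetilde E$, where $\widetilde E$ is the infinite cyclic cover of $E$. The argument of Lemma 3 gives $H_1(\widetilde E,\partial\widetilde E)=0$. The group $H_1(\partial\widetilde E)$ is generated by a lift of $\lambda$, which bounds. So $H_1(\widetilde E)=0$, and $K$ has Alexander polynomial one.

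By [FQ, 11.7B], such a knot bounds a locally flat disc in $D^4$ whose exterior $A$ is a homotopy circle. Here $\partial A$ is the 0-surgery on $K$, so $S^1\times\partial A=P\cup_\varphi\nu T$. The inclusion $\nu T\to S^1\times A$ is a homotopy equivalence, and it is simple because $\operatorname{Wh}(\mathbb Z^2)=0$. Now Step 4 applies to
$$W=(Z\times I)\cup_{\nu T\times\{1\}}(S^1\times A),$$
with $g$ the inclusion of $Z\times I$. ∎

**Isotopy** ([KR1, Theorem 1.3]). *In Theorem 1, suppose that $X$ is closed and simply connected, and that the surgery is a rim surgery or an annulus rim surgery. Then $\Sigma_K$ is topologically isotopic to $\Sigma$.*

In these cases $\nu T$ lies in a copy of $S^1\times D^3\subset X$ that does not contain all of $\Sigma$, and the standard identification $X_K\cong X$ is the identity outside it. Let $\widehat W=W\cup(\nu\Sigma\times I)$, and extend $g$ by the identity to a map $X\times I\to\widehat W$. Let $h\colon(X,\Sigma_K)\to(X,\Sigma)$ be the homeomorphism given by the product structure from (F3).

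By general position, every class in $H_2(X)$ is represented by a cycle $c$ that misses $S^1\times D^3$. The chain $g(c\times I)$ shows that the copies of $c$ at the two ends of $\widehat W$ are homologous. So $h$ acts trivially on $H_2(X)$. It preserves orientation, since it is the identity on $\nu\Sigma\setminus(S^1\times D^3)$.

An orientation-preserving homeomorphism of a closed simply connected 4-manifold that acts trivially on $H_2$ is topologically isotopic to the identity. This is due to Perron [Per] and Quinn [Q], with corrections in [CH] and [GGHKP]. Such an isotopy carries $\Sigma_K$ to $\Sigma$. ∎
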